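\documentclass[oneside]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathrm M}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\Dm}{\mathcal D}
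\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\cyc}[1]{\mathrm C_{#1}}
\newcommand{\acc}[2]{{}^{#1}\!{#2}}

\begin{document}

\title[Split genus 2 Jacobians over $\Q$ via genus theory]{The 54 endomorphism algebras of geometrically split genus 2 Jacobians over $\Q$, via genus theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fit\'e, Florit, and Guitart determined the 54 geometric endomorphism algebras of geometrically split Jacobians of genus 2 curves over $\Q$. We give a short proof of their theorem. Granting the classical lists of imaginary quadratic fields of small class number, it requires no computer. For a curve with field of moduli $\Q$ and geometric endomorphism algebra $\M_2(M)$, where $M$ has class number greater than 2, we express Mestre's obstruction as a quaternion symbol in divisors of the discriminant of $M$. This formula yields both the existence and the nonexistence statements.
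\end{abstract}

\subjclass[2020]{14H40, 11G10, 11G15, 14K22}

\maketitle

\section{Introduction}

Consider a curve $C$ of genus $2$ over $\Q$, and write $\cX(C)=\End(\Jac(C)_\Qbar)\otimes\Q$. Let $\cB$ be the set of algebras, up to isomorphism, obtained in this way when $\Jac(C)$ is \emph{geometrically split}, that is, isogenous over $\Qbar$ to a product of elliptic curves. Its description involves the sets $\Dm_1$, $\Dm_2$, $\Dm_{2,2}$ of those $d$ for which $-d$ is the discriminant of an imaginary quadratic field with class group $\cyc1$, $\cyc2$, $\cyc2\times\cyc2$, respectively. These sets are known (see \cite{Wat04}). We display $\Dm_{2,2}$ in two parts.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|}\hline
$\Dm_1$ & $3,4,7,8,11,19,43,67,163$\\ \hline
$\Dm_2$ & $15,20,24,35,40,51,52,88,91,115,$\\
 & $123,148,187,232,235,267,403,427$\\ \hline
$\Dm_{2,2}^J$ & $84,120,132,168,228,372,408,435,520,532,708,1012,1435$\\ \hline
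$\Dm_{2,2}\setminus\Dm_{2,2}^J$ & $195,280,312,340,483,555,595,627,715,760,795$\\ \hline
\end{tabular}
\end{center}

The purpose of this article is to give a simpler proof of the following result of Fit\'e, Florit, and Guitart.

\begin{theorem}[{\cite[Thm. 1.2]{FFG22}}]\label{theorem: main}
The elements of $\cB$ are the following $54$ algebras:
\begin{enumerate}[i)]
\item $\Q\times\Q$, the algebras $\Q\times\Q(\sqrt{-d})$ with $d\in\Dm_1$, and the algebras $\Q(\sqrt{-4})\times\Q(\sqrt{-d})$ with $d\in\{3,7,8\}$;
\item $\M_2(\Q)$, and the algebras $\M_2(\Q(\sqrt{-d}))$ with $d\in\Dm_1\cup\Dm_2\cup\Dm_{2,2}^J$.
\end{enumerate}
\end{theorem}

The only earlier proof that we know is the one in \cite{FFG22}. It has two substantial parts: a) products of two distinct imaginary quadratic fields; b) algebras $\M_2(M)$ with $M$ of class number greater than $2$. The other algebras are realized in \S\ref{section: basic} by classical constructions.

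For a), one has to decide when elliptic curves over $\Q$ with complex multiplication (CM) by different fields can have isomorphic $\ell$-torsion. In \cite{FFG22} this is done with Chebotaryov's theorem, auxiliary primes for each of 33 pairs of fields, and a study of $2$- and $3$-division fields. In \S\ref{section: products} we use inertia in place of Frobenius elements, and the argument takes three paragraphs.

For b), the proof in \cite{FFG22} starts from the classification of geometrically split abelian surfaces over $\Q$ in \cite{FG18} and \cite{FG20}. It then appeals to the computer enumerations of polarizations in \cite{GHR19} and \cite{Nar22}. Finally, it takes seventeen numerically obtained curves, thirteen for $\Dm_{2,2}^J$ and four for $d=280$, and certifies them with Kumar's models of Hilbert modular surfaces \cite{Kum15}.

We use none of these results. In \S\ref{section: four} we show that a Jacobian as in b) has two anticommuting endomorphisms $\bi,\bj$ with squares $-a,-b$, where $a$ and $b$ divide $d$. The Galois group permutes $\pm\bi$ and $\pm\bj$ as it does two explicit pairs of square roots $\pm\sqrt u$ and $\pm\sqrt v$. The operators $\sqrt u\,\bi$ and $\sqrt v\,\bj$ on the tangent space are therefore Galois invariant, and the obstruction to defining the curve over $\Q$ is the quaternion algebra $(-au,-bv)_\Q$. The argument can be reversed, which gives a necessary and sufficient condition on $d$ (Theorem~\ref{theorem: criterion}). In \S\ref{section: tables} we evaluate it by hand. Unlike \cite{FFG22}, we do not obtain equations for the curves in case b), which Theorem~\ref{theorem: main} does not require.

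Besides the table above, the proof uses the main theorem of complex multiplication for elliptic curves, genus theory, and general facts on curves of genus $2$. These are stated where they are needed.

\subsection*{Notation and terminology}
We regard $\Qbar$ as a subfield of $\CC$ and write $G_F$ for the absolute Galois group of a number field $F$. An object over $\Qbar$ has \emph{field of moduli} $\Q$ if it is isomorphic to all of its $G_\Q$-conjugates. For an abelian variety $A$ we put $\cX(A)=\End(A_\Qbar)\otimes\Q$. The quaternion algebra over $\Q$ with anticommuting generators of squares $x$ and $y$ is denoted $(x,y)_\Q$.

The letter $M$ always stands for an imaginary quadratic field, with discriminant $-d$, ring of integers $\cO$, and class group $\Cl(M)$. By CM by $M$ we mean CM by an arbitrary order of $M$. The $j$-invariant of such a curve has degree at least $\#\Cl(M)$ over $\Q$. For a positive squarefree divisor $n$ of $d$, let $\fr_n$ be the ideal with $\fr_n^2=n\cO$. If $d>4$, then $\fr_n$ is principal exactly when $n$ is $1$ or the squarefree part of $d$.

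\subsection*{Acknowledgements}
Several ingredients come from earlier work. Gluing along the $2$-torsion goes back to Legendre and Jacobi (see \cite{FK91}, \cite{HLP00}). From \cite{FFG22} we take its application to class number $2$ and to the three realizable pairs, the use of vanishing traces in a), and the remark that maximal orders appear in b) because $2$ does not split. The two one-parameter families of curves behind Propositions~\ref{proposition: one} and~\ref{proposition: two} are studied in \cite{SV04} and \cite{CQ07}.

The closest antecedents of \S\ref{section: four} are \cite{GHR19} and \cite{Nar22}. For maximal orders, they describe the Galois action in terms of Hermitian forms and observe that complex conjugation imposes no further condition on the field of moduli. The restriction on $\Cl(M)$ that we reprove in Proposition~\ref{proposition: type} is due to Fit\'e and Guitart (\cite{FG18} and the appendix to \cite{Nar22}). The use of definite quaternion algebras to study these polarizations is found in \cite{HN65} and \cite{RV00}. The conic governing descent is Mestre's \cite{Mes91}. Reading a descent obstruction from a quaternionic action on the tangent space is familiar for Shimura curves \cite{Jor86}, and the obstruction at the real place in Proposition~\ref{proposition: obstruction} is that of Shimura \cite{Shi72}, as used in \cite{RV00}.

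\section{The basic cases}\label{section: basic}

Here we realize the algebras of Theorem~\ref{theorem: main} that belong to neither a) nor b).

\subsection{Gluing of elliptic curves}
Let $f$ be a separable cubic polynomial and suppose that $f(t)\ne0$. The genus $2$ curve $y^2=f(z^2+t)$ covers the genus $1$ curves
\begin{equation}\label{equation: quotients}
y^2=f(x)\qquad\text{and}\qquad y^2=(x-t)f(x)
\end{equation}
through $(z,y)\mapsto(z^2+t,y)$ and $(z,y)\mapsto(z^2+t,zy)$. It is the normalization of their fibre product over the $x$-line. The two pullbacks of $dx/y$ are independent, so its Jacobian is geometrically isogenous to the product of the curves \eqref{equation: quotients}.

\begin{lemma}\label{lemma: gluing}
Let $E,E'$ be elliptic curves over $\Qbar$, and let $\psi\colon E[2]\to E'[2]$ be a group isomorphism not induced by an isomorphism $E\to E'$. Suppose that each $G_\Q$-conjugate of $(E,E',\psi)$ is isomorphic to $(E,E',\psi)$ or to $(E',E,\psi^{-1})$. Then $\cX(E\times E')\in\cB$.
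\end{lemma}

\begin{proof}
There is a unique identification of the lines $E/\{\pm1\}$ and $E'/\{\pm1\}$ that agrees with $\psi$ on the three points of order $2$. The two origins have distinct images, since otherwise the identification would lift to an isomorphism inducing $\psi$. We are thus in the situation of \eqref{equation: quotients}. The normalized fibre product has field of moduli $\Q$ by hypothesis, and it has a nonhyperelliptic involution. By \cite[Thm. 2]{CQ05}, a genus $2$ curve with more than two automorphisms has a model over its field of moduli.
\end{proof}

\subsection{Class number 1}

\begin{proposition}\label{proposition: one}
The set $\cB$ contains $\Q\times\Q$ and $\M_2(\Q)$, and it contains $\Q\times M$ and $\M_2(M)$ whenever $d\in\Dm_1$.
\end{proposition}

\begin{proof}
The curves $y^2=x(x-1)(x-\lambda)$ with $\lambda=3,5$ have $j$-invariants with denominators $9$ and $25$. Hence they have no CM and are not geometrically isogenous. Their $2$-torsion is rational, so Lemma~\ref{lemma: gluing} gives $\Q\times\Q$.

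Let $y^2=f(x)$ be a curve over $\Q$ with CM by $M$. The $j$-invariant of the second curve in \eqref{equation: quotients} is a nonconstant element of $\Q(t)$. Choosing $t\in\Q$ so as to avoid the finitely many rational CM values gives $\Q\times M$.

Finally, let $E$ be any elliptic curve over $\Q$ with $j(E)\neq0$. The group $\Aut(E[2])$ has exactly two elements $\psi^{\pm1}$ of order $3$, and they are not induced by automorphisms of $E_\Qbar$. Applying Lemma~\ref{lemma: gluing} to $(E,E,\psi)$ gives $\M_2(\cX(E))$. For $d=3$ we take $E$ with CM by $\Z[\sqrt{-3}]$, so that $j(E)=54000$.
\end{proof}

\subsection{Class number 2}

\begin{proposition}\label{proposition: two}
If $d\in\Dm_2$, then $\M_2(M)\in\cB$.
\end{proposition}

\begin{proof}
Let $E,E'$ be the two elliptic curves over $\Qbar$ with CM by $\cO$. Since $d$ has two prime factors, there is a prime $p\mid d$ with $\fr_p$ nonprincipal. Up to sign there is exactly one isogeny $\phi\colon E\to E'$ of degree $p$, namely the one with kernel $E[\fr_p]$. The same holds in the opposite direction. Hence every conjugate of $\phi$ is isomorphic to $\phi$ or to its dual $\hat\phi$. If $p$ is odd, then $\phi$ and $\hat\phi$ induce mutually inverse maps on the $2$-torsion, and Lemma~\ref{lemma: gluing} applies.

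Suppose that $p=2$. Since $j(E)\ne1728$, there is a unique $t\in\Qbar\setminus\{\pm1\}$ such that $E$ has the equation
$$
y^2=x(x^2-4x+2+2t),\qquad\text{with }\ker\phi=\langle(0,0)\rangle .
$$
The usual formula for a $2$-isogeny gives $E'\colon y^2=x(x^2+8x+8-8t)$ with $\ker\hat\phi=\langle(0,0)\rangle$, so the parameter of $\hat\phi$ is $-t$. Therefore $t^2\in\Q$, and $t\neq0$ because $E\not\simeq E'$. The curve $y^2=x^5+2tx^3+x$ covers $E$ through
$$
(x,y)\longmapsto\big((x+1)^2/x,\ (x+1)y/x^2\big),
$$
and $dx/y$ pulls back to $(x-1)dx/y$. Composing with $(x,y)\mapsto(-x,\sqrt{-1}\,y)$ gives an independent map to $E$, so the Jacobian is isogenous to $E^2$. Rescaling $x$ and $y$ yields the model $y^2=x^5+2t^2x^3+t^2x$ over $\Q$.
\end{proof}

\section{Products of nonisogenous CM elliptic curves}\label{section: products}

We first recall the main theorem of complex multiplication. Say that $\sigma\in G_M$ and a finite idele $s$ of $M$ \emph{correspond} if $\sigma$ acts on $M^{\mathrm{ab}}$ as the Artin symbol of $s^{-1}$. Every $\sigma$ corresponds to some $s$, and conversely.

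\begin{theorem}[{\cite[Thm. 5.4]{Shi71}}]\label{theorem: CM}
Let $A/\Qbar$ be isogenous to a power of an elliptic curve with CM by $M$, and let $M$ act on $A$ up to isogeny so that it acts on the tangent space through $M\subset\Qbar$. If $\sigma$ and $s$ correspond, then there is a quasi-isogeny $\eta\colon A\to\acc\sigma A$ such that $\sigma(x)=\eta(sx)$ for all $x$ in the rational adelic Tate module of $A$.
\end{theorem}

The reference treats elliptic curves, and the statement passes at once to powers and to isogenous varieties. Suppose that $A=E$ is an elliptic curve over $\Q$ and that $s$ is a unit idele. Then $\eta\in M^\times$, and $\eta$ is a unit because $\eta s$ preserves a lattice. Hence
\begin{equation}\label{equation: units}
\sigma\text{ acts on }T_\ell(E)\otimes\Q\text{ as }\zeta s_\ell,\quad\text{for some }\zeta\in\cO^\times .
\end{equation}
In particular, if $p\ne\ell$ is unramified in $M$, then inertia at $p$ acts on $T_\ell(E)$ through $\cO^\times$.

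\subsection{The upper bound}

\begin{proposition}\label{proposition: congruence}
Let $E,E'$ be elliptic curves over $\Q$ with CM by distinct fields $M,M'$ of discriminants $-d,-d'$. If $E[\ell]\simeq E'[\ell]$ as $G_\Q$-modules for some prime $\ell$, then $\{d,d'\}$ is $\{4,3\}$, $\{4,7\}$, or $\{4,8\}$.
\end{proposition}

\begin{proof}
We claim that if some prime $p\ne\ell$ divides $d$ but not $d'$, then $d'=4$. Choose $\sigma$ in an inertia group at $p$ that is nontrivial on $M$. On $T_\ell(E)\otimes\Q$ it anticommutes with $\sqrt{-d}$, so it has trace $0$, and its determinant is $1$ because $p\neq\ell$. Thus $\sigma^3=-\sigma$ and $\det(\sigma^3\pm1)=2$ on $T_\ell(E)$. As $\ell^2\nmid2$, the element $\sigma^3$ does not act as $\pm1$ on $E[\ell]$. On the other hand, $\sigma$ acts on $T_\ell(E')$ as a root of unity of $M'$, whose cube is $\pm1$ unless $d'=4$. This proves the claim.

Assume that $\{d,d'\}\ne\{4,8\}$. Then $d,d'\in\Dm_1$ are powers of two different primes, one of which is not $\ell$. By the claim we may assume that $d'=4$ and that $d$ is odd. Applying the claim with $p=2$ and the curves interchanged, we find that $\ell=2$.

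Every element of $G_\Q$ has even trace on $T_2(E')$, since it either anticommutes with $\sqrt{-1}$ or acts as an element of $\Z_2[\sqrt{-1}]$. If $d\neq3,7$, then $\cO^\times=\{\pm1\}$ and $d\equiv3\pmod 8$, so $2$ is inert in $M$. We may then take $s_2$ in \eqref{equation: units} to be a primitive cube root of unity. This gives an element with odd trace on $T_2(E)$, a contradiction.
\end{proof}

\begin{theorem}\label{theorem: products}
Let $C$ be a genus $2$ curve over $\Q$ whose Jacobian $A$ is geometrically isogenous to a product of two nonisogenous elliptic curves. Then $\cX(C)$ is one of the algebras in part i) of Theorem~\ref{theorem: main}.
\end{theorem}

\begin{proof}
The surface $A_\Qbar$ has exactly two elliptic subgroups $E$ and $E'$, and we may assume that $E$ has CM. Then $E$ is isogenous to its conjugates, so $G_\Q$ cannot interchange $E$ and $E'$. Both are therefore defined over $\Q$, and the CM fields that occur have class number $1$.

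To apply Proposition~\ref{proposition: congruence} when both curves have CM, we recall the argument of \cite{FK91}. Let $N$ be the degree of the theta divisor on $E$. The kernel of $A\simeq A^\vee\to E^\vee$ is an elliptic curve meeting $E$ in $E[N]$, so it is $E'$. By symmetry, $E[N]=E\cap E'=E'[N]$. Moreover $N>1$, because a Jacobian is not a product of polarized elliptic curves. It remains to take a prime $\ell\mid N$.
\end{proof}

\subsection{The three realizable pairs}\label{section: pairs}
For $(\alpha,\beta)=(3,3)$, $(21,112)$, $(4,2)$, the curve $y^2=x(x^2+\alpha x+\beta)$ has $j$-invariant $0$, $-3375$, $8000$, and hence CM by $\Q(\sqrt{-d})$ with $d=3,7,8$, respectively. Its $2$-torsion is isomorphic, as a $G_\Q$-module, to that of $y^2=x^3-(\alpha^2-4\beta)x$. By Lemma~\ref{lemma: gluing}, the three algebras $\Q(\sqrt{-4})\times\Q(\sqrt{-d})$ belong to $\cB$.

\section{Class number 4}\label{section: four}

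In this section we assume only that $\#\Cl(M)>2$. In particular, $\cO^\times=\{\pm1\}$.

To state the result, we recall what genus theory says when $d\in\Dm_{2,2}$ (see \cite[\S6]{Cox89}). We have $-d=d_1d_2d_3$ with prime discriminants $d_k$, and the Hilbert class field of $M$ is $H=\Q(\sqrt{d_1},\sqrt{d_2},\sqrt{d_3})$. For a prime $p\mid d$ not dividing $d_k$, the Artin symbol of $\fr_p$ multiplies $\sqrt{d_k}$ by the Kronecker symbol $\big(\frac{d_k}{p}\big)$. For $\fr_n$ nonprincipal, let $u(n)$ be the positive squarefree integer such that
$$
M\big(\sqrt{u(n)}\big)\ \text{ is the subfield of $H$ fixed by the Artin symbol of }\fr_n .
$$
We will also use the implication
\begin{equation}\label{equation: genus}
(-n,-d)_\Q\simeq(-n',-d)_\Q\quad\Longrightarrow\quad[\fr_n]=[\fr_{n'}]\ \text{ in }\Cl(M).
\end{equation}
Indeed, the hypothesis says that $nn'$ is the norm of some $\alpha\in M$. The ideal $\alpha^{-1}\fr_n\fr_{n'}$ then has norm $1$, so it is of the form $\fs/\bar\fs$, and its class $[\fs]^2$ is trivial.

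For $d\in\Dm_{2,2}$, call a pair $(a,b)$ of positive squarefree divisors of $d$ \emph{admissible} if:
\begin{enumerate}
\item[(A1)] the classes of $\fr_a$ and $\fr_b$ generate $\Cl(M)$;
\item[(A2)] every odd prime factor of $d$ divides $ab$;
\item[(A3)] $(-a,-b)_\Q\simeq(-a,-d)_\Q$, that is, $(-a,bd)_\Q$ is split.
\end{enumerate}

\begin{theorem}\label{theorem: criterion}
Suppose that $\#\Cl(M)>2$. Then $\M_2(M)\in\cB$ if and only if $d\in\Dm_{2,2}$ and the quaternion algebra
$$
\Omega(a,b):=\big(-a\,u(a),\ bd\,u(b)\big)_\Q
$$
is split for some admissible pair $(a,b)$.
\end{theorem}

From now on, a \emph{surface} means a principally polarized abelian surface $A$ over $\Qbar$ with $\cX(A)\simeq\M_2(M)$. Isomorphisms of surfaces are required to respect the polarizations.

\subsection{Hermitian lattices}\label{section: lattices}
Let $A$ be a surface, let $L=H_1(A(\CC),\Z)$, and let $V=L\otimes\Q$. Then $V$ is a plane over $M$ and $\cX(A)=\End_M(V)$. The Riemann form is $\Tr_{M/\Q}(h/\sqrt{-d})$ for a positive definite Hermitian form $h$ on $V$. A priori, $L$ is only a $\Z$-lattice. If it is an $\cO$-module, then, since $\sqrt{-d}$ generates the different, the polarization being principal means that $L$ equals
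$$
L^\vee=\{x\in V: h(x,L)\subseteq\cO\}.
$$
Conversely, every self-dual $\cO$-lattice in a positive definite Hermitian plane comes from a surface. Indeed, the polarized torus $(V\otimes\mathbb R)/L$ is isogenous to $(\CC/\cO)^2$, and so it is defined over $\Qbar$.

The isomorphisms between two surfaces are the $M$-linear similitudes that match their lattices. (The multiplier is automatically $1$, as both Riemann forms are unimodular.) This gives the following description of the isomorphisms $f\colon\acc\sigma A\to A$.
\begin{enumerate}[i)]
\item Let $\sigma\in G_M$ correspond to $s$. The map $\eta$ of Theorem~\ref{theorem: CM} identifies the lattice of $\acc\sigma A$ with $sL\subset V$. It identifies the form of $\acc\sigma A$ with a multiple of $h$, because both $\sigma$ and $s$ preserve Weil pairings up to a scalar. So the isomorphisms $f$ are the linear similitudes of $V$ taking $sL$ onto $L$.
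\item Let $\sigma$ be complex conjugation. The homeomorphism $A(\CC)\to\acc\sigma A(\CC)$ identifies the two lattices, and it conjugates both the action of $M$ and the form $h$. So the isomorphisms $f$ are the antilinear similitudes of $V$ taking $L$ onto $L$.
\end{enumerate}
In both cases, for $\varphi\in\cX(A)$, the identification takes $\acc\sigma\varphi$ to $\varphi$. In i) this holds because $\varphi$ commutes with $s$. Hence $f\circ\acc\sigma\varphi\circ f^{-1}$ is the endomorphism $f\varphi f^{-1}$ of $V$.

To describe the similitudes, choose a basis of $V$ in which $h$ is proportional to $x_1\bar y_1+\delta x_2\bar y_2$, where $\delta\in\Q_{>0}$. Put
$$
J(x_1,x_2)=(-\delta\bar x_2,\bar x_1),\qquad
B=\left\{\begin{pmatrix}\alpha&-\delta\bar\beta\\ \beta&\bar\alpha\end{pmatrix}:\alpha,\beta\in M\right\}\simeq(-\delta,-d)_\Q .
$$
The map $J$ is an antilinear similitude with multiplier $\delta$. It commutes with $B$, it satisfies $J^2=-\delta$, and $h(x,Jy)$ is a constant multiple of $\det(x,y)$. On the definite algebra $B$, the adjoint with respect to $h$ is quaternionic conjugation. So each $g\in B^\times$ is a similitude with multiplier $\det g$.

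The group of all linear similitudes is $M^\times B^\times$. Indeed, $B^\times$ is transitive on $V\setminus\{0\}$, and a similitude fixing $(1,0)$ is $\diag(1,\lambda)$ with $\lambda\bar\lambda=1$. By Hilbert's Theorem 90, the latter is of the form $\alpha^{-1}\diag(\alpha,\bar\alpha)$.

Let $a,b$ be positive squarefree divisors of $d$. We say that $A$ is \emph{of type} $(a,b)$ if $L$ is an $\cO$-module and there are $\bi,\bj\in B$ with
\begin{equation}\label{equation: type}
\bi^2=-a,\qquad\bj^2=-b,\qquad\bi\bj=-\bj\bi,\qquad\bi L=\fr_aL,\qquad\bj L=\fr_bL .
\end{equation}
Write $\langle a,b\rangle=\{1,a,b,ab/\gcd(a,b)^2\}$ for the group generated by $a$ and $b$ modulo squares. The three elements $\bi$, $\bj$, $\bi\bj/\gcd(a,b)$ play symmetric roles in \eqref{equation: type}. Thus, when (A1) holds, being of type $(a,b)$ depends only on $\langle a,b\rangle$. So do the algebra $(-a,-b)_\Q$ and the conditions (A1) and (A2).

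\subsection{Surfaces with field of moduli $\Q$}
We use three standard facts, all over $\Qbar$.
\begin{enumerate}[i)]
\item A principally polarized abelian surface is either a product of two polarized elliptic curves, unique up to order, or the Jacobian of a genus $2$ curve \cite{Wei57}. Isomorphisms of genus $2$ curves correspond bijectively to isomorphisms of their polarized Jacobians \cite[Appendice]{Lau01}.
\item By Bolza's list of automorphism groups \cite[\S1]{CQ05}, a genus $2$ curve with more than two automorphisms has a nonhyperelliptic involution or an automorphism of order $5$.
\item Up to isomorphism, a genus $2$ curve has at most two elliptic quotients of degree $2$ (\cite{GS01}, \cite{SV04}).
\end{enumerate}

\begin{lemma}\label{lemma: rigid}
A surface $A$ with field of moduli $\Q$ is the Jacobian of a genus $2$ curve, and $\Aut(A)=\{\pm1\}$.
\end{lemma}

\begin{proof}
The $j$-invariant of any elliptic quotient of $A$ has more than two conjugates. If $A$ were a polarized product, the $j$-invariants of its two factors would form a $G_\Q$-stable set. So $A$ is the Jacobian of a curve $C$. For the same reason, by iii), the curve $C$ has no nonhyperelliptic involution. Finally, $\mathrm{GL}_2(M)$ has no element of order $5$, since a primitive fifth root of unity has degree $4$ over $M$.
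\end{proof}

\begin{proposition}\label{proposition: type}
If a surface $A$ has field of moduli $\Q$, then $d\in\Dm_{2,2}$, and $A$ is of type $(a,b)$ for a pair satisfying \textup{(A1)} and \textup{(A2)}.
\end{proposition}

\begin{proof}
For every finite idele $s$ there is $g_s\in M^\times B^\times$ with $g_sL=sL$. By Lemma~\ref{lemma: rigid} it is unique up to sign, and so $g_{st}=\pm g_sg_t$. We obtain a homomorphism $\rho\colon s\mapsto g_s$ from the finite ideles to
$$
M^\times B^\times/M^\times=B^\times/\Q^\times\subset\mathrm{SO}_3(\mathbb R).
$$
Its kernel is the product of $M^\times$ and the stabilizer of $L$, which is an open subgroup of the unit ideles. Thus the image $\Gamma$ of $\rho$ is finite and abelian, and it surjects onto $\Cl(M)$. Since $s^{-1}g_s$ stabilizes $L$, its determinant is a unit idele. In other words, the ideal $\fs$ of $s$ satisfies
\begin{equation}\label{equation: det}
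\fs^2=(\det g_s)\cO .
\end{equation}
Hence $\Cl(M)$ is killed by $2$, and so it is not cyclic. A noncyclic finite abelian group of rotations is isomorphic to $\cyc2\times\cyc2$. We conclude that $\Gamma\simeq\Cl(M)\simeq\cyc2\times\cyc2$.

It follows that if $s$ is a unit idele, then $g_s\in M^\times$. By \eqref{equation: det} we get $g_s=\pm1$, that is, $sL=L$. The ring $\cO\otimes\Z_p$ is spanned over $\Z_p$ by its units unless $p=2$ splits in $M$, and no element of $\Dm_{2,2}$ is $7$ modulo $8$. Therefore $L$ is an $\cO$-module.

Two generators of $\Gamma$ are half-turns about perpendicular axes, so they are represented by anticommuting pure quaternions $\bi,\bj\in B$. We scale them so that $a=-\bi^2$ and $b=-\bj^2$ are squarefree integers. We have $\bi=\pm g_s$ for some $s$, and then $\fs^2=a\cO$ by \eqref{equation: det}. Hence $a\mid d$ and $\bi L=\fr_aL$. The same applies to $\bj$, and (A1) holds because $\Gamma\simeq\Cl(M)$.

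Suppose that an odd prime $p$ divides $d$ but not $ab$. Then $h$ induces a nondegenerate symmetric form on $L/\fr_pL\simeq\F_p^2$, for which $\bi$ and $\bj$ are invertible and skew-adjoint. The skew-adjoint operators on this plane form a line, so $\bi$ and $\bj$ commute on it. They also anticommute, which is absurd. This proves (A2).
\end{proof}

\subsection{Mestre's obstruction}

\begin{proposition}\label{proposition: obstruction}
Let $d\in\Dm_{2,2}$, and let $A$ be a surface of type $(a,b)$, where $(a,b)$ satisfies \textup{(A1)}. Then $A$ is the Jacobian of a curve $C$ with field of moduli $\Q$, and there is a unique $n\in\langle a,b\rangle$ with $(-a,-b)_\Q\simeq(-n,-d)_\Q$. Moreover:
\begin{enumerate}[i)]
\item If $n=1$, then $C$ has no model over $\Q$.
\item If $n=a$, then $C$ has a model over $\Q$ if and only if $\Omega(a,b)$ is split.
\end{enumerate}
\end{proposition}

\begin{proof}
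By (A1) and \eqref{equation: type}, for every fractional ideal $\fs$ we have
\begin{equation}\label{equation: classes}
\fs L=\alpha gL\qquad\text{with }\alpha\in M^\times,
\end{equation}
where $g=1,\bi,\bj,\bi\bj$ according as $\fs$ is in the class of $\cO,\fr_a,\fr_b,\fr_a\fr_b$. Hence $\acc\sigma A\simeq A$ for all $\sigma\in G_M$.

Since $L=L^\vee$, the lattice $J^{-1}L$ is the dual of $L$ for the alternating $M$-bilinear form $h(x,Jy)$. In rank $2$, such a dual is the product of $L$ and a fractional ideal, as one sees in a local basis. As $J^2=-\delta$, it follows from \eqref{equation: classes} that $JL=\alpha g_0L$ for some $\alpha\in M^\times$ and $g_0\in\{1,\bi,\bj,\bi\bj\}$. The antilinear similitude $\kappa=(\alpha g_0)^{-1}J$ preserves $L$, so $A$ is isomorphic to its complex conjugate. The multiplier of $\kappa$ is $1$, that is, $\delta=\alpha\bar\alpha\det g_0$. Therefore
$$
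(-a,-b)_\Q\simeq B\simeq(-\det g_0,-d)_\Q .
$$
So we can take for $n$ the squarefree part of $\det g_0$, and $n$ is unique by \eqref{equation: genus}.

We have shown that $A$ has field of moduli $\Q$. By Lemma~\ref{lemma: rigid}, we have $A=\Jac(C)$, and the isomorphisms $f_\sigma\colon\acc\sigma A\to A$ are unique up to sign. Let $T$ be the tangent space of $A$ at the origin. The rule $\varphi\mapsto f_\sigma\circ\acc\sigma\varphi\circ f_\sigma^{-1}$ defines an action of $G_\Q$ on $\cX(A)$, and a compatible semilinear action on $\End_\Qbar(T)$. The invariants
$$
Q=\End_\Qbar(T)^{G_\Q}
$$
form a quaternion algebra over $\Q$. Its conic is the descent of the line $\PP(T)$ defined by the $f_\sigma$.

The curve $C$ has a model over $\Q$ if and only if $Q$ is split. Indeed, a model gives a $\Q$-structure on $T$, and then $Q\simeq\M_2(\Q)$. Conversely, if $Q$ is split, then $\PP(T)$ descends to $\PP^1_\Q$. The $f_\sigma$ come from isomorphisms of curves, so the branch locus of the canonical double cover $C\to\PP(T)$ is Galois stable. It is thus the zero set of a binary sextic over $\Q$, which provides a model.

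It remains to compute $Q$. By \S\ref{section: lattices}, an element of $G_M$ whose Artin class is $[\fs]$ acts on $B$ as conjugation by the element $g$ of \eqref{equation: classes}. Complex conjugation acts as conjugation by $\kappa$, which agrees on $B$ with conjugation by $g_0$. So there are $u,v\in\Q^\times$ such that $G_\Q$ acts on $\bi$ and $\bj$ by the same signs as on $\sqrt u$ and $\sqrt v$. The operators $\sqrt u\,\bi$ and $\sqrt v\,\bj$ on $T$ are invariant and anticommute, whence
$$
Q\simeq(-au,-bv)_\Q .
$$
An element of $G_M$ fixes $\bi$ exactly when its class is $1$ or $[\fr_a]$. Thus, up to squares, $u$ is $u(a)$ or $-d\,u(a)$, and it is positive exactly when $g_0$ commutes with $\bi$. The same holds for $v$, $u(b)$, and $\bj$. If $n=1$, then $g_0=1$, so $u,v>0$ and $Q$ is definite. If $n=a$, then $g_0=\bi$, so $u=u(a)$, $v=-d\,u(b)$, and $Q\simeq\Omega(a,b)$.
\end{proof}

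\subsection{Construction of the surfaces}

\begin{proposition}\label{proposition: existence}
For every admissible pair $(a,b)$ there is a surface of type $(a,b)$.
\end{proposition}

\begin{proof}
Take $V=M^2$ and $h=x_1\bar y_1+ax_2\bar y_2$. By (A3), the algebra $B\simeq(-a,-d)_\Q$ contains anticommuting elements $\bi,\bj$ with squares $-a,-b$. Since $(\fr_a^{-1}\bi)^2=(\fr_b^{-1}\bj)^2=\cO$, the module
$$
R=\cO+\fr_a^{-1}\bi+\fr_b^{-1}\bj+\fr_a^{-1}\fr_b^{-1}\bi\bj
$$
is an order of $\End_M(V)$, and every $R$-stable lattice satisfies \eqref{equation: type}. Choose $L$ maximal among the $R$-stable lattices that are \emph{integral}, meaning that $L\subseteq L^\vee$. As $R$ is closed under adjoints, $L^\vee$ is also $R$-stable. We will show that $L^\vee=k^{-1}L$ for a positive integer $k$. Then $L$ is self-dual for $h/k$, and it defines the required surface.

Let $\fp$ be a prime of $M$ above $p$. The lattice $L+(\fp^{-1}L\cap\bar\fp L^\vee)$ is $R$-stable and integral, so it equals $L$. This says that $\bar\fp\cdot(L^\vee/L)$ has no $\fp$-torsion, that is, $\bar\fp$ kills the $\fp$-primary part $D_\fp$ of $L^\vee/L$. If $p$ splits, then $D_\fp=0$. Otherwise $D_\fp$ is a vector space over $\cO/\fp$ of dimension at most $2$. Its dimension is the $\fp$-adic valuation of the Gram determinant of $L_\fp$. This determinant is $a$ times a norm from $M_\fp$, and $a\cO=\fr_a^2$, so the dimension is even. Hence $L_\fp^\vee$ is $L_\fp$ or $\fp^{-1}L_\fp$. It suffices to exclude the second case when $p$ is ramified.

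Assume that we are in that case, and let $\pi$ be a uniformizer at $\fp$. Then $h/\pi$ induces a nondegenerate bilinear form on $W=L/\fp L\simeq\F_p^2$. This form is alternating, because $h(x,x)\in\fp\cap\Z=p\Z$ for $x\in L$.

Suppose that $p$ is odd, and take $\pi=\sqrt{-d}$. By (A2), one of $\bi/\pi$ and $\bj/\pi$ induces an automorphism $\gamma$ of $W$. It is self-adjoint and has trace $0$. But the adjoint of $\gamma$ for an alternating form on a plane is $\Tr(\gamma)-\gamma$. So $2\gamma=0$, a contradiction.

Suppose that $p=2$, and let $\alpha,\beta$ be generators of $\fr_a,\fr_b$ at $\fp$. The operators $\bi/\alpha$ and $\bj/\beta$ on $W$ commute and have square $1$. They generate a $2$-group, which must fix one of the three nonzero vectors of $W$. If $x\in L$ lifts that vector, then $L+\fp^{-1}x$ is $R$-stable. It is also integral, since $h(x,L)\subseteq\fp$ and $h(x,x)\in2\Z$. This contradicts the maximality of $L$.
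\end{proof}

\subsection{Proof of Theorem \ref{theorem: criterion}}
Let $C$ be a genus $2$ curve over $\Q$ with $\cX(C)\simeq\M_2(M)$. By Proposition~\ref{proposition: type}, we have $d\in\Dm_{2,2}$, and $\Jac(C)_\Qbar$ is of type $(a,b)$ for a pair satisfying (A1) and (A2). The integer $n$ of Proposition~\ref{proposition: obstruction} is not $1$, so after changing the generators of $\langle a,b\rangle$ we may assume that $n=a$. Then $(a,b)$ is admissible and $\Omega(a,b)$ is split. The converse follows from Proposition~\ref{proposition: existence} and part ii) of Proposition~\ref{proposition: obstruction}. \qed

\section{Explicit evaluation of the criterion}\label{section: tables}

Tables~\ref{table: split} and~\ref{table: nonsplit} list admissible pairs. In each row, $e$ is the squarefree part of $bd$, and $(x,y,z)$ is a solution of $x^2+ay^2=ez^2$, which certifies (A3). The entries of $\Omega(a,b)=(-a\,u(a),e\,u(b))_\Q$ are reduced modulo squares.

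The values of $u$ come from the Kronecker symbols recalled in \S\ref{section: four}. Take for example $-435=(-3)\cdot5\cdot29$. We have $[\fr_{145}]=[\fr_3]$ and $\big(\frac53\big)=\big(\frac{29}3\big)=-1$, so $u(145)=5\cdot29$. Similarly $[\fr_{15}]=[\fr_{29}]$ and $\big(\frac5{29}\big)=1$, so $u(15)=5$.

\begin{table}[ht]
\centering\small
\caption{Admissible pairs with $\Omega(a,b)$ split.}\label{table: split}
\begin{tabular}{|r|rr|rc|rr|c|}\hline
$d$ & $a$ & $b$ & $e$ & $(x,y,z)$ & $u(a)$ & $u(b)$ & $\Omega(a,b)$\\ \hline
84 & 14 & 3 & 7 & $(7,1,3)$ & 21 & 7 & $(-6,1)$\\
120 & 15 & 3 & 10 & $(5,1,2)$ & 2 & 10 & $(-30,1)$\\
132 & 66 & 11 & 3 & $(3,1,5)$ & 33 & 3 & $(-2,1)$\\
168 & 7 & 3 & 14 & $(7,1,2)$ & 14 & 21 & $(-2,6)$\\
228 & 114 & 3 & 19 & $(19,1,5)$ & 57 & 19 & $(-2,1)$\\
372 & 62 & 3 & 31 & $(31,3,7)$ & 93 & 31 & $(-6,1)$\\
408 & 34 & 6 & 17 & $(17,2,5)$ & 34 & 2 & $(-1,34)$\\
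435 & 145 & 15 & 29 & $(29,2,7)$ & 145 & 5 & $(-1,145)$\\
520 & 65 & 5 & 26 & $(13,1,3)$ & 65 & 5 & $(-1,130)$\\
532 & 14 & 19 & 7 & $(7,1,3)$ & 133 & 7 & $(-38,1)$\\
708 & 354 & 59 & 3 & $(3,1,11)$ & 177 & 3 & $(-2,1)$\\
1012 & 46 & 11 & 23 & $(23,1,5)$ & 253 & 23 & $(-22,1)$\\
1435 & 205 & 35 & 41 & $(41,4,11)$ & 205 & 5 & $(-1,205)$\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\centering\small
\caption{Admissible pairs with $\Omega(a,b)$ ramified at $p$.}\label{table: nonsplit}
\begin{tabular}{|r|rr|rc|rr|c|r|}\hline
$d$ & $a$ & $b$ & $e$ & $(x,y,z)$ & $u(a)$ & $u(b)$ & $\Omega(a,b)$ & $p$\\ \hline
195 & 39 & 65 & 3 & $(3,1,4)$ & 5 & 13 & $(-195,39)\simeq(5,39)$ & 3\\
280 & 14 & 10 & 7 & $(7,1,3)$ & 5 & 2 & $(-70,14)\simeq(5,14)$ & 7\\
280 & 7 & 5 & 14 & $(7,1,2)$ & 2 & 5 & $(-14,70)\simeq(5,-14)$ & 7\\
312 & 39 & 26 & 3 & $(3,1,4)$ & 2 & 13 & $(-78,39)\simeq(2,39)$ & 3\\
340 & 17 & 10 & 34 & $(17,1,3)$ & 85 & 5 & $(-5,170)\simeq(-5,34)$ & 17\\
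340 & 34 & 5 & 17 & $(17,2,5)$ & 5 & 85 & $(-170,5)\simeq(5,34)$ & 17\\
555 & 111 & 185 & 3 & $(6,1,7)$ & 5 & 37 & $(-555,111)\simeq(5,111)$ & 3\\
715 & 55 & 65 & 11 & $(11,1,4)$ & 13 & 5 & $(-715,55)\simeq(13,55)$ & 5\\
760 & 95 & 10 & 19 & $(19,3,8)$ & 2 & 5 & $(-190,95)\simeq(2,95)$ & 5\\ \hline
\end{tabular}
\end{table}

\begin{proposition}\label{proposition: list}
For $d\in\Dm_{2,2}$, there is an admissible pair with $\Omega(a,b)$ split if and only if $d\in\Dm_{2,2}^J$.
\end{proposition}

\begin{proof}
The algebras in Table~\ref{table: split} are split, because $6=2^2+2\cdot1^2$ and because $34$, $130$, $145$, $205$ are sums of two squares. This covers $\Dm_{2,2}^J$.

For the converse, note that (A1) says that $\langle a,b\rangle$ has order $4$ and does not contain the squarefree part of $d$. There are four such groups. With $p,q,r$ denoting odd primes, those that also satisfy (A2) are
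$$
\begin{array}{ll}
\langle pq,pr\rangle & \text{if }d=pqr,\\
\langle 2p,q\rangle\text{ and }\langle p,2q\rangle & \text{if }d=4pq,\\
\langle 2p,2q\rangle\text{ and }\langle p,q\rangle & \text{if }d=8pq.
\end{array}
$$
So the eleven values $d\in\Dm_{2,2}\setminus\Dm_{2,2}^J$ give fifteen groups.

It suffices to test one admissible pair in each group. Indeed, the group determines $a$, by (A3) and \eqref{equation: genus}. The three values of $u$ give the three real quadratic subfields of $H$, so their product is a square. Passing to the other choice of $b$ therefore multiplies the second entry of $\Omega(a,b)$ by $a\,u(a)$. This does not change the algebra, since $(-w,w)_\Q$ is split for every $w$.

Table~\ref{table: nonsplit} disposes of nine groups. In each row we have simplified $\Omega(a,b)$ by the same rule. The prime $p$ divides the second entry of the simplified symbol exactly once, and the first entry is not a square modulo $p$. So $\Omega(a,b)$ is ramified at $p$.

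The other six groups contain no admissible pair. Four of them are $\langle3,13\rangle$, $\langle35,85\rangle$, $\langle5,19\rangle$, $\langle15,159\rangle$, for $d=312,595,760,795$, respectively. Here $(-a,-b)_\Q$ and $(-1,-d)_\Q$ are isomorphic, both having discriminant $3,7,19,3$, respectively, so (A3) would contradict \eqref{equation: genus}. The last two are $\langle21,69\rangle$ for $d=483$ and $\langle33,57\rangle$ for $d=627$. Here $-a\equiv bd\equiv3\pmod4$ for every choice of generators, so $(-a,bd)_\Q$ is ramified at $2$.
\end{proof}

\begin{remark}
For $d=280$, both algebras in Table~\ref{table: nonsplit} have discriminant $14$. This agrees with the obstruction computed from Igusa--Clebsch invariants in \cite[\S4.3]{FFG22}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
Suppose that $\Jac(C)_\Qbar$ is isogenous to $E\times E'$. If $E$ and $E'$ are not isogenous, then $\cX(C)$ appears in part i) by Theorem~\ref{theorem: products}. All the algebras in that part occur, by Proposition~\ref{proposition: one} and \S\ref{section: pairs}. If $E$ and $E'$ are isogenous, then $\cX(C)$ is $\M_2(\Q)$ or some $\M_2(M)$. By Propositions~\ref{proposition: one} and~\ref{proposition: two}, the former occurs, and so does the latter whenever $\#\Cl(M)\le2$. By Theorem~\ref{theorem: criterion} and Proposition~\ref{proposition: list}, the fields with $\#\Cl(M)>2$ that occur are exactly those with $d\in\Dm_{2,2}^J$. In total there are $(1+9+3)+(1+9+18+13)=54$ algebras.
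\end{proof}

\begin{thebibliography}{GHR19}

\bibitem[CQ05]{CQ05} G. Cardona and J. Quer, \emph{Field of moduli and field of definition for curves of genus 2}, Computational aspects of algebraic curves, Lecture Notes Ser. Comput. 13, World Scientific, 2005, 71--83.

\bibitem[CQ07]{CQ07} G. Cardona and J. Quer, \emph{Curves of genus 2 with group of automorphisms isomorphic to $D_8$ or $D_{12}$}, Trans. Amer. Math. Soc. 359 (2007), 2831--2849.

\bibitem[Cox89]{Cox89} D. A. Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, 1989.

\bibitem[FFG22]{FFG22} F. Fit\'e, E. Florit, and X. Guitart, \emph{Endomorphism algebras of geometrically split genus 2 Jacobians over $\Q$}, arXiv:2212.11102.

\bibitem[FG18]{FG18} F. Fit\'e and X. Guitart, \emph{Fields of definition of elliptic $k$-curves and the realizability of all genus 2 Sato--Tate groups over a number field}, Trans. Amer. Math. Soc. 370 (2018), 4623--4659.

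\bibitem[FG20]{FG20} F. Fit\'e and X. Guitart, \emph{Endomorphism algebras of geometrically split abelian surfaces over $\Q$}, Algebra Number Theory 14 (2020), 1399--1421.

\bibitem[FK91]{FK91} G. Frey and E. Kani, \emph{Curves of genus 2 covering elliptic curves and an arithmetical application}, Arithmetic algebraic geometry (Texel, 1989), Progr. Math. 89, Birkh\"auser, 1991, 153--176.

\bibitem[GHR19]{GHR19} A. G\'elin, E. W. Howe, and C. Ritzenthaler, \emph{Principally polarized squares of elliptic curves with field of moduli equal to $\Q$}, Proceedings of ANTS XIII, Open Book Ser. 2, 2019, 257--274.

\bibitem[GS01]{GS01} P. Gaudry and \'E. Schost, \emph{On the invariants of the quotients of the Jacobian of a curve of genus 2}, Proceedings of AAECC-14, Lecture Notes in Comput. Sci. 2227, Springer, 2001, 373--386.

\bibitem[HLP00]{HLP00} E. W. Howe, F. Lepr\'evost, and B. Poonen, \emph{Large torsion subgroups of split Jacobians of curves of genus two or three}, Forum Math. 12 (2000), 315--364.

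\bibitem[HN65]{HN65} T. Hayashida and M. Nishi, \emph{On certain type of Jacobian varieties of dimension 2}, Natur. Sci. Rep. Ochanomizu Univ. 16 (1965), 49--57.

\bibitem[Jor86]{Jor86} B. W. Jordan, \emph{Points on Shimura curves rational over number fields}, J. Reine Angew. Math. 371 (1986), 92--114.

\bibitem[Kum15]{Kum15} A. Kumar, \emph{Hilbert modular surfaces for square discriminants and elliptic subfields of genus 2 function fields}, Res. Math. Sci. 2 (2015), Art. 24.

\bibitem[Lau01]{Lau01} K. Lauter, \emph{Geometric methods for improving the upper bounds on the number of rational points on algebraic curves over finite fields}, with an appendix by J.-P. Serre, J. Algebraic Geom. 10 (2001), 19--36.

\bibitem[Mes91]{Mes91} J.-F. Mestre, \emph{Construction de courbes de genre 2 \`a partir de leurs modules}, Effective methods in algebraic geometry, Progr. Math. 94, Birkh\"auser, 1991, 313--334.

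\bibitem[Nar22]{Nar22} F. Narbonne, \emph{Polarized products of elliptic curves with complex multiplication and field of moduli $\Q$}, with an appendix by F. Fit\'e and X. Guitart, arXiv:2203.11982.

\bibitem[RV00]{RV00} F. Rodriguez-Villegas, \emph{Explicit models of genus 2 curves with split CM}, Proceedings of ANTS IV, Lecture Notes in Comput. Sci. 1838, Springer, 2000, 505--513.

\bibitem[Shi71]{Shi71} G. Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Iwanami Shoten and Princeton University Press, 1971.

\bibitem[Shi72]{Shi72} G. Shimura, \emph{On the field of rationality for an abelian variety}, Nagoya Math. J. 45 (1972), 167--178.

\bibitem[SV04]{SV04} T. Shaska and H. V\"olklein, \emph{Elliptic subfields and automorphisms of genus 2 function fields}, Algebra, arithmetic and geometry with applications, Springer, 2004, 703--723.

\bibitem[Wat04]{Wat04} M. Watkins, \emph{Class numbers of imaginary quadratic fields}, Math. Comp. 73 (2004), 907--938.

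\bibitem[Wei57]{Wei57} A. Weil, \emph{Zum Beweis des Torellischen Satzes}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. IIa (1957), 33--53.

\end{thebibliography}

\end{document}
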